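\documentclass[reprint,prl,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\meV}{\mathrm{meV}}
\newcommand{\mDM}{m_{\rm DM}}

\begin{document}

\title{Surface Rydberg Electrons on Helium as a Single Photon Detector\\ for 1--10 meV Dark Matter with BREAD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a single photon detector (SPD) in which photons from the BREAD dish antenna ionize electrons bound to superfluid helium. These electrons have meV binding energy in their ground state, so $10^{12}$--$10^{13}$ of them can be stored without decay or collisional ionization. For a $1\,{\rm m^2}$ layer in a low-loss superconducting cell, we calculate a broadband efficiency of 4--15\% over 1--5.6\,meV, more than $10^3$ times that of a Rydberg beam. At equal dark count rate and exposure, the projected coupling reach improves by a factor of 30--60. With dielectric layers it lies 7--13 times below the DFSZ axion line. A copper cell gains a factor of 3--6 over the full 1--10\,meV range.
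\end{abstract}

\maketitle

Axion and dark photon dark matter (DM) make a conducting surface radiate at the frequency $\omega\simeq\mDM$~\cite{Horns}. The Broadband Reflector Experiment for Axion Detection (BREAD) gathers this radiation from a large barrel into a small spot~\cite{BREAD}. At meV masses its reach is set by the sensor, which must count THz photons in many spatial modes with very few false counts.

Several approaches address this range. Quantum capacitance detectors count 1.5\,THz photons efficiently, with a dark count rate (DCR) equivalent to 4\,Hz per pixel~\cite{Echternach,BREAD}. A trapped-electron readout with dielectric layers is projected to reach the QCD axion up to 2.3\,meV~\cite{Fan}. A Rydberg transducer can reach the QCD band, but needs $\mathcal O(10^5)$ cavity settings per decade~\cite{Chen}. A wire-grid haloscope is projected to reach the DFSZ line up to 1.2\,meV and the KSVZ line up to 3.9\,meV, provided efficient mHz counters are developed~\cite{Caputo}.

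Banerjee, Ebadi, and Rajendran~\cite{BER}, building on Ref.~\cite{Graham}, proposed a Rydberg beam at the BREAD focus. Above 1\,meV the photons ionize the atoms directly. That search is broadband, but its peak efficiency is only
\begin{equation}
\eta_{\rm beam}\simeq10^{-4}\,(\meV/\mDM). \label{eq:beam}
\end{equation}
Adding atoms is difficult, because two excited atoms carry enough energy to ionize one of them~\cite{Olson}. For orientation, take $3\times10^7$ atoms with $n=55$ at $10^{10}\,{\rm cm^{-3}}$, a geometric cross section, and a relative speed of 1\,m/s. Collisions would then free about $10^{10}$ electrons per second.

We keep the direct ionization readout of Ref.~\cite{BER} and change the absorber. An electron above liquid helium has a Rydberg series whose \emph{lowest} level is bound by 0.66\,meV~\cite{Grimes}. This has three consequences. First, the absorber does not decay or ionize its neighbors, so it can be made about $10^5$ times larger and loaded only once. Second, Coulomb correlations provide a barrier that is tuned by dc voltages. It holds ground-state electrons in place while a field extracts the photoelectrons. Third, the layer can fill a reflecting cell, which each photon crosses many times.

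The ingredients are known. Microwave ionization of these states~\cite{Jensen}, readout by escape from the surface~\cite{Platzman}, and their use in millimeter-wave electrometry~\cite{Zhang} have been proposed. The correlation barrier has been studied in Refs.~\cite{Iye,Sharpee}, and measured tunneling rates agree with a static single-particle potential~\cite{Saville}. The untuned absorption cell goes back to Lamb~\cite{Lamb}. To our knowledge they have not been combined into a photon counter for DM. Our main result is a set of operating points at which broadband absorption is strong while tunneling stays negligible. We do not address masses below 1\,meV.

{\textbf{Photons from dark matter.---}}
We use the signal model of Refs.~\cite{BREAD,BER}, with $A_{\rm dish}=10\,{\rm m^2}$, $B_0=10\,$T and $\rho_{\rm DM}=0.45\,{\rm GeV/cm^3}$. Writing $\mu=\mDM/\meV$, the photon rates for an axion coupling $g_{a\gamma\gamma}$ and a kinetic mixing $\varepsilon$ are
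\begin{align}
R_a&\simeq0.55\,{\rm Hz}\,\Big(\frac{g_{a\gamma\gamma}}{10^{-11}\,{\rm GeV^{-1}}}\Big)^2\mu^{-3},\nonumber\\
R_{A'}&\simeq0.14\,{\rm Hz}\,\Big(\frac{\varepsilon}{10^{-14}}\Big)^2\mu^{-1}. \label{eq:rates}
\end{align}
Dielectric layers~\cite{Caldwell,Baryakhtar} multiply these rates by $3\times10^3\mu$ over a fractional mass window of $1/17$. This is the design of Ref.~\cite{Fan}, as extrapolated to 10\,meV in Ref.~\cite{BER}.

The DM velocity $v_0\simeq10^{-3}$ spreads the emission angles~\cite{Jaeckel}. An ideal concentrator then delivers a fraction
\begin{equation}
c_p=1-e^{-A_p/A_*},\qquad A_*=v_0^2A_{\rm dish}=10\,{\rm mm^2},
\end{equation}
of the signal into a port of area $A_p$. This is less favorable than the assumption of Ref.~\cite{BER} that every photon lands within $\pi\,{\rm mm^2}$.

{\textbf{Surface Rydberg SPD.---}}
We set $\hbar=c=k_B=1$ and $e^2=\alpha$. Helium, with dielectric constant $\kappa=1.0572$, attracts an electron at height $z$ with the potential $-Z\alpha/z$, where $Z=(\kappa-1)/[4(\kappa+1)]$. The liquid itself acts as a hard wall. The ground state has size $a=1/(Z\alpha m_e)=7.61$\,nm and binding energy $I=Z^2\alpha^2m_e/2=0.658$\,meV. This model reproduces the measured lowest transition to about 5\%~\cite{Grimes}.

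For light polarized along $z$, the photoionization cross section of the model is exactly
\begin{equation}
\sigma(\omega)=128\pi^2\alpha a^2\Big(\frac I\omega\Big)^3\,
\frac{e^{-(4/k)\arctan k}}{1-e^{-2\pi/k}}, \label{eq:sigma}
\end{equation}
with $k^2=\omega/I-1$. It falls from $4.8\times10^{-14}\,{\rm cm^2}$ at 1\,meV to $4.7\times10^{-16}\,{\rm cm^2}$ at 10\,meV. The Supplemental Material derives this and the following results. It also finds that the dc field used below increases $\sigma$, an effect we leave out of the projections.

At areal density $n_s\gtrsim10^8\,{\rm cm^{-2}}$ and $T\lesssim50$\,mK the electrons form a triangular crystal~\cite{Adams}. Let the electrodes press each electron toward the liquid with force $\phi\,\alpha n_s$. An electron that rises out of the plane is pushed outward by the others, with a force that grows from zero to $2\pi\alpha n_s$. For $0<\phi<2\pi$ it is therefore pulled back at small heights and expelled at large ones. The photon energy needed to clear this barrier is at most
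\begin{equation}
W\simeq I+\alpha\sqrt{n_s}\,\big(\phi x-4.446x^2+1.770x^4\big), \label{eq:W}
\end{equation}
where $x$ is the first positive root of $8.893x-7.08x^3=\phi$.

Raising $n_s$ increases the absorption, but it also narrows the barrier. Table~\ref{tab:settings} lists four settings that cover 1--10\,meV and keep the ground-state tunneling exponent at $S\geq72$. We estimate that the whole layer then leaks less than $10^{-4}$ electrons per second.

\begin{table}[t]
\centering
\caption{Operating points. $W$ is an upper bound on the threshold and $S$ a lower bound on the tunneling exponent, both for a static lattice. $A_e$ is given for a $1\,{\rm m^2}$ layer at the two ends of each band.}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c|c|c}
\hline\hline
 & Band & $n_s$ & $\phi$ & $W$ & $S$ & $A_e$\\
 & [meV] & [cm$^{-2}$] & & [meV] & & [mm$^2$]\\
\hline
I & 1--1.8 & $1.5\times10^8$ & 1.5 & 0.89 & 72 & 9.5--3.2\\
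II & 1.8--3.2 & $4\times10^8$ & 2.3 & 1.55 & 77 & 8.5--2.8\\
III & 3.2--5.6 & $1\times10^9$ & 2.8 & 2.77 & 74 & 6.9--2.2\\
IV & 5.6--10 & $2\times10^9$ & 3.2 & 4.63 & 72 & 4.3--1.2\\
\hline\hline
\end{tabular}
\label{tab:settings}
\end{table}

The detector is a flat cell outside the BREAD magnet, fed through the port $A_p$. Its floor carries a helium pool of area $1\,{\rm m^2}$ and depth 1\,mm. The ceiling, 3\,cm higher, is a metal honeycomb whose channels are below cutoff for the photons. Photoelectrons arrive there with 0.3--2.7\,keV, pass through, and are focused onto one electron counter. We take their combined transmission and counting efficiency to be $t_e=0.7$.

Inside the cell the radiation becomes diffuse. Each photon is absorbed by one of the $N_e$ electrons, leaves through the port, or is lost. These processes compete as effective areas:
\begin{equation}
\eta=\frac{t_e\,c_p\,A_e}{A_e+A_p+A_{\rm loss}},\qquad A_e=\frac43N_e\sigma. \label{eq:eta}
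\end{equation}
Walls of area $A_w$ and surface resistance $R_s$ contribute $16A_wR_s/3Z_0$ to $A_{\rm loss}$, where $Z_0=377\,\Omega$. We use $A_w=3\,{\rm m^2}$, which counts the honeycomb twice.

We consider two cells. The \emph{superconducting} cell has $A_p=15\,{\rm mm^2}$ and an assumed total loss $A_{\rm loss}=10\,{\rm mm^2}$. It works below the pair-breaking energy, about 6\,meV for Nb$_3$Sn~\cite{Posen}. The \emph{copper} cell has $A_p=50\,{\rm mm^2}$ and the anomalous skin effect value $R_s=45\,\mu^{2/3}\,{\rm m\Omega}$~\cite{Reuter}, so that $A_{\rm loss}=1910\,\mu^{2/3}\,{\rm mm^2}$.

Table~\ref{tab:reach} gives the efficiencies. They exceed Eq.~\eqref{eq:beam} by factors of 1100--3800 in the superconducting cell and 10--37 in the copper cell. The copper cell is limited by its walls, so shrinking it to $0.1\,{\rm m^2}$ costs less than 20\% in efficiency.

\begin{table*}[t]
\centering
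\caption{Efficiency and projected reach at the lower and upper end of each band, for ${\rm SNR}=5$, ${\rm DCR}=0.01$\,Hz and 1000 days in total. The last four rows use the superconducting cell for bands I--III and the copper cell for band IV. The gain is the improvement in coupling over Ref.~\cite{BER} for the same converter, DCR and exposure.}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
\hline\hline
 & I (1--1.8\,meV) & II (1.8--3.2\,meV) & III (3.2--5.6\,meV) & IV (5.6--10\,meV)\\
\hline
$\eta$, superconducting & 0.15--0.062 & 0.14--0.054 & 0.12--0.043 & \\
$\eta$, copper $[10^{-4}]$ & 34--7.7 & 21--4.5 & 11--2.5 & 4.9--0.97\\
\hline
Gain $\sqrt{\eta/\eta_{\rm beam}}$ & 39--33 & 50--42 & 61--49 & 5.3--3.1\\
$g_{a\gamma\gamma}$, BREAD $[10^{-13}\,{\rm GeV^{-1}}]$ & 3.6--14 & 9.1--35 & 23--89 & 840--4500\\
$g_{a\gamma\gamma}$, with layers $[10^{-13}\,{\rm GeV^{-1}}]$ & 0.12--0.33 & 0.22--0.63 & 0.42--1.2 & 11--46\\
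$\varepsilon$, with layers $[10^{-17}]$ & 2.3--3.6 & 2.4--3.9 & 2.6--4.3 & 41--92\\
\hline\hline
\end{tabular}
\label{tab:reach}
\end{table*}

{\textbf{Experimental feasibility.---}}
Three requirements have not been demonstrated: the size of the layer, the loss of the superconducting cell, and the total DCR. The projections are conditional on them.

Existing electron layers are centimeters across. Ours needs the same densities over a meter, with the helium depth uniform to about 2\%. The fields below and above the layer are $E_{b,t}=(2\pi\pm\phi)en_s$. The charged surface is stable for $(E_b^2+E_t^2)^{1/2}<4.0\,{\rm kV/cm}$~\cite{Gorkov}, and our largest value is $2.9\,{\rm kV/cm}$. A guard electrode must screen the rim from the extraction field, since the density falls to zero there. Counting removes a negligible fraction of the electrons during a run.

Square honeycomb channels $50\,\mu$m wide and 0.4\,mm deep transmit less than $10^{-12}$ of the power, even at 10\,meV. Helium rises 2.1\,cm in such channels, so they stay empty at the height of the ceiling.

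A surface resistance of $10^{-4}\,\Omega$ uses $4\,{\rm mm^2}$ of the superconducting loss budget. Niobium mirrors have reached $R_s<10^{-7}\,\Omega$ at 51\,GHz~\cite{Kuhr}, and an $\omega^2$ extrapolation stays below $10^{-4}\,\Omega$ up to 5.6\,meV. Niobium itself is usable only below about 3\,meV, and we know of no comparable THz measurement for Nb$_3$Sn. The rest of the budget covers the choked dc breaks and the helium. It requires a helium loss tangent of a few times $10^{-8}$ or less, which also has to be measured. The copper cell tolerates losses hundreds of times larger.

The calculable backgrounds are small. Thermal escape at 50\,mK is suppressed by more than $e^{-160}$. Blackbody photons above an energy $W_0$ enter the port at the rate $A_pW_0^2Te^{-W_0/T}/4\pi^2$. For setting I, a cautious $W_0=0.7$\,meV and a dish at 0.25\,K give about $10^{-3}$\,Hz before the efficiency is applied. The allowed dish temperature rises roughly in proportion to the threshold.

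We have not calculated counts from cosmic rays, radioactivity, field emission, or lattice defects. A muon veto or an underground site will be needed. Two features help to reject these events. Signal electrons start from one known potential with a meV energy spread, so an electrostatic filter can select them. In addition, raising $\phi$ moves the threshold above the signal, which gives a control sample and locates the DM mass.

{\textbf{Projected sensitivity.---}}
We use the statistic of Ref.~\cite{BER},
\begin{equation}
{\rm SNR}=\frac{\eta R_{\rm DM}\sqrt{t_{\rm exp}}}{\sqrt{\eta R_{\rm DM}+{\rm DCR}}},
\end{equation}
with its benchmarks: ${\rm SNR}=5$, a known total ${\rm DCR}=0.01$\,Hz, and 1000 days for the decade. The required number of signal counts is $12.5+(156.25+25\,{\rm DCR}\,t_{\rm exp})^{1/2}$. At fixed exposure the reach in either coupling scales as $\eta^{-1/2}$, which gives the gains in Table~\ref{tab:reach}. The KSVZ and DFSZ lines are $g_{a\gamma\gamma}=3.92\times10^{-13}\mu\,{\rm GeV^{-1}}$ and $1.53\times10^{-13}\mu\,{\rm GeV^{-1}}$.

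\textit{1--10\,meV with the bare dish:} Each setting runs for 250 days, so the detectable count rate is $1.08\times10^{-4}$\,Hz. Equation~\eqref{eq:rates} then gives
\begin{align}
g_{a\gamma\gamma}&=1.40\times10^{-13}\,{\rm GeV^{-1}}\,\mu^{3/2}\eta^{-1/2},\nonumber\\
\varepsilon&=2.8\times10^{-16}\,\mu^{1/2}\eta^{-1/2}.
\end{align}
The superconducting cell reaches the KSVZ line at 1\,meV without dielectric layers. It stays within a factor of about four of that line up to 5.6\,meV.

\textit{1--10\,meV with dielectric layers:} A decade requires $17\ln10\simeq39$ layer configurations, and we allot 25.6 days to each. Reference~\cite{BER} uses 250 days in this case, so our entries carry an extra factor of 1.8 in coupling relative to its convention. The detectable rate is $3.42\times10^{-4}$\,Hz, and
\begin{align}
g_{a\gamma\gamma}&=4.55\times10^{-15}\,{\rm GeV^{-1}}\,\mu\,\eta^{-1/2},\nonumber\\
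\varepsilon&=9.0\times10^{-18}\,\eta^{-1/2}.
\end{align}
The superconducting cell reaches 7--13 times below the DFSZ line throughout 1--5.6\,meV. This coverage of DFSZ survives either a DCR of 20\,Hz or, with the larger port, a loss 150 times the budget. The copper cell alone reaches the KSVZ line from 1\,meV to nearly 9\,meV.

\textit{Comparison with other proposals:} With dielectric layers, the inputs of Ref.~\cite{BER} give $g_{a\gamma\gamma}\simeq2.6\times10^{-13}\mu^{3/2}\,{\rm GeV^{-1}}$ above 1\,meV. This meets the KSVZ line only below 2.3\,meV and never meets the DFSZ line. Reference~\cite{Fan} uses the same dish and layers, ends at 2.3\,meV, and reaches $\varepsilon\approx2\times10^{-16}$. Reference~\cite{Caputo} projects $g_{a\gamma\gamma}=1.3\times10^{-13}\,{\rm GeV^{-1}}$ at 1\,meV with a different, smaller converter.

Detectors can be compared directly through $\eta/\sqrt{\rm DCR}$, which is $0.4$--$1.5\,{\rm s^{1/2}}$ for the superconducting cell. Covering the BREAD focus with quantum capacitance detectors takes about $\pi A_*/\lambda^2\simeq20\mu^2$ single-mode pixels. With their 1.5\,THz performance, this gives $0.1\mu^{-1}\,{\rm s^{1/2}}$, at least ten times less. The future counter arrays assumed in Ref.~\cite{Caputo} correspond to $0.8$--$1.6\,{\rm s^{1/2}}$. The surface Rydberg SPD is a concrete route to roughly that level with a single readout channel.

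\clearpage
\onecolumngrid
\begin{center}
\textbf{\Large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Rate calculations}

We calculate a) the ionization cross section, b) the barrier, c) the tunneling rate, d) the effect of the pressing field on the cross section, and e) the collection efficiency. Part a) is exact for the hard-wall image potential. Parts b)--d) treat the other electrons as a static lattice, and corrections to that picture are only estimated. Part e) assumes a diffuse field.

In parts a)--d), lengths are in units of $a=7.61$\,nm and energies in units of $2I=1.316$\,meV. Then $H_0=p^2/2-1/z$ on $z>0$, and the electron--electron coupling is $e^2=1/Z=143.8$. We neglect its 3\% screening by the helium.
\\

\paragraph{\textbf{Ionization}.}
The eigenfunctions of $H_0$ are the reduced $s$-wave functions of hydrogen, so this step is a standard Coulomb calculation. The ground state is $u_0=2ze^{-z}$. The continuum state with $E=k^2/2$ obeys
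\begin{equation}
zu_E''+(2+k^2z)u_E=0,\qquad u_E(0)=0,\qquad u_E'(0)^2\equiv C^2=\frac{4}{1-e^{-2\pi/k}},
\end{equation}
where the last condition normalizes it to $\delta(E-E')$~\cite{Bethe}. Its Laplace transform $L(s)$ satisfies $[(s^2+k^2)L]'=2L$, with $L\to C/s^2$ at large $s$. Hence
\begin{equation}
L(s)=\frac{C\,e^{-(2/k)\arctan(k/s)}}{s^2+k^2},\qquad \frac{L'}{L}=\frac{2(1-s)}{s^2+k^2}.
\end{equation}
The relation $L'(1)=0$ confirms that $u_E$ is orthogonal to $u_0$. The dipole matrix element is
\begin{equation}
\langle E|z|0\rangle=2L''(1)=-\frac{4C\,e^{-(2/k)\arctan k}}{(1+k^2)^2}.
\end{equation}
The golden rule, $\sigma=4\pi^2\alpha\,\omega|\langle E|z|0\rangle|^2a^2$ with $\omega=(1+k^2)/2$, gives Eq.~\eqref{eq:sigma}. At 1, 1.8, 3.2, 5.6 and 10\,meV,
\begin{equation}
\sigma=(47.6,\ 16.0,\ 5.16,\ 1.62,\ 0.466)\times10^{-15}\,{\rm cm^2}.
\end{equation}

\paragraph{\textbf{Barrier}.}
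Place the other electrons at lattice sites $\bm r_j$ and at their mean height $\bar z$. With $\zeta=z-\bar z$, the potential is $V=-1/z+U(\zeta)$, where
\begin{equation}
U(\zeta)=F\zeta+e^2\sum_{j\neq0}\Big[\frac1{\sqrt{r_j^2+\zeta^2}}-\frac1{r_j}\Big],\qquad F=\phi\,e^2n_s .
\end{equation}
The triangular lattice has $\sum r_j^{-3}=8.893\,n_s^{3/2}$ and $\sum r_j^{-5}=4.720\,n_s^{5/2}$. For $y\ge0$ we have $1-y/2\le(1+y)^{-1/2}\le1-y/2+3y^2/8$. With $x=\zeta\sqrt{n_s}$, this gives
\begin{equation}
\phi x-4.446x^2\ \le\ \frac{U}{e^2\sqrt{n_s}}\ \le\ \phi x-4.446x^2+1.770x^4. \label{eq:bounds}
\end{equation}

We must also exclude a higher barrier farther out. The outward force of the lattice is $f=e^2\sum_{j\ne0}\zeta\,(r_j^2+\zeta^2)^{-3/2}$. One lower bound follows from $(1+y)^{-3/2}\ge1-3y/2$. A second follows from Poisson summation: with $j=0$ included, the sum equals $2\pi n_s\sum_{\bm G}e^{-|\bm G|\zeta}\ge2\pi n_s$, where $\bm G$ runs over the reciprocal lattice. Together,
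\begin{equation}
\frac{f}{e^2n_s}\ \ge\ \max\big[\,8.893x-7.08x^3,\ \ 2\pi-x^{-2}\,\big].
\end{equation}
Let $x_\phi$ be the first positive point at which the cubic equals $\phi$. For $\phi\le3.2$, the cubic exceeds $\phi$ on $x_\phi<x\le0.8$, and the second entry exceeds $\phi$ for $x\ge0.6$. Thus $U$ decreases for all $x>x_\phi$. Its maximum is at most the upper bound in Eq.~\eqref{eq:bounds} evaluated at $x_\phi$, which we call $U_{\max}$.

Since $H_0\ge-1/2$ and $\langle\zeta\rangle=0$, the ground-state energy satisfies $E_0\ge-1/2-K\langle\zeta^2\rangle/2$, where $K=8.893\,e^2n_s^{3/2}$. Also $V<U$ everywhere. A photon therefore lifts the electron above the whole barrier if
\begin{equation}
\omega>W=\tfrac12+U_{\max}+\tfrac12K\langle\zeta^2\rangle .
\end{equation}
The last term is below 0.015\,meV. It is omitted from Eq.~\eqref{eq:W} and included in Table~\ref{tab:settings}.

In every band $\omega-W>2\sqrt K$. Quantum reflection from the nearly parabolic top, of order $e^{-2\pi(\omega-W)/\sqrt K}$, is then negligible. Lattice recoil assists the escape, because the neighbors move toward the vacated site and every term of $f$ grows as $r_j$ shrinks. We therefore take the escape probability to be one.
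\\

\paragraph{\textbf{Tunneling}.}
We describe the pressed ground state by the variational function $2\beta^{3/2}ze^{-\beta z}$~\cite{Fang}. Minimizing $\beta^2/2-\beta+3F/2\beta$ gives $\beta^3-\beta^2=3F/2$. In all four settings $\bar z=3/2\beta>1$. Because $\langle U\rangle\le0$, we have $E_0\le\beta^2/2-\beta$.

For $\zeta\ge4$ the image term obeys $1/z\le1/5$. Equation~\eqref{eq:bounds} then implies
\begin{equation}
V-E_0\ \ge\ B-\frac K2\Big(\zeta-\frac FK\Big)^2,\qquad B=\beta-\frac{\beta^2}2-\frac15+\frac{F^2}{2K}.
\end{equation}
We integrate from $\zeta=4$ to the outer zero of this parabola and discard the rest of the forbidden region. The WKB exponent satisfies
\begin{equation}
S=2\int dz\,\sqrt{2(V-E_0)}\ \ge\ \frac{2B}{\sqrt K}\Big[\frac\pi2+\arcsin s+s\sqrt{1-s^2}\Big],\qquad s=\frac{F-4K}{\sqrt{2KB}} .
\end{equation}
The intermediate values are:
\begin{center}
\renewcommand{\arraystretch}{1.2}
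\begin{tabular}{l|c|c|c|c|c|c|c|c}
\hline\hline
 & $x_\phi$ & $U_{\max}$ [meV] & $F$ & $K$ & $\beta$ & $B$ & $s$ & $S\ge$\\
\hline
I & 0.173 & 0.226 & 0.0187 & 0.001035 & 1.027 & 0.469 & 0.468 & 72.1\\
II & 0.275 & 0.882 & 0.0766 & 0.00451 & 1.096 & 0.946 & 0.634 & 77.4\\
III & 0.349 & 2.10 & 0.233 & 0.0178 & 1.231 & 1.80 & 0.639 & 74.2\\
IV & 0.418 & 3.96 & 0.533 & 0.0504 & 1.405 & 3.04 & 0.599 & 72.8\\
\hline\hline
\end{tabular}
\end{center}
With an attempt frequency $\nu\sim2I=2\times10^{12}\,{\rm s^{-1}}$, the total rate $N_e\nu e^{-S}$ is at most about $10^{-6}$\,Hz in each setting.

Two effects of lattice motion lower the barrier. We estimate both in the Einstein model, in which each electron has in-plane spring constant $K/2$.

First, the rising electron can release its in-plane zero-point energy $\sqrt{K/2}$. The exponent changes by at most $2\pi/\sqrt K$ per unit energy, so $S$ drops by at most $4.5$. This raises the rate to the $10^{-4}$\,Hz quoted in the main text.

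Second, neighbor $j$ feels an inward force $3e^2\zeta^2/2r_j^4$. With $\sum r_j^{-8}=3.43\,n_s^4$, full relaxation lowers $U/(e^2\sqrt{n_s})$ by $(9/4)(3.43/8.893)x^4=0.87x^4$. This is half of the positive quartic term that the parabolic bound already discards.

These estimates extend the model tested in Ref.~\cite{Saville} to far smaller rates, and they do not cover lattice defects. If the measured leak is larger, $n_s$ can be lowered at fixed $W$. The exponent then grows roughly as $n_s^{-3/4}$, while $A_e$ falls only linearly.
\\

\paragraph{\textbf{Pressing field}.}
The dipole integral is confined to $z$ of order one, where $U$ is nearly linear ($K<0.1F$ in all settings). We work to first order in $F$. Write the unperturbed equation as $u''=Qu$, with $Q=-2/z-2E$. For small $g(z)$, the function $u(z+g)/\sqrt{1+g'}$ solves the same equation with $\delta Q=gQ'+2g'Q-g'''/2$. The choice $g=-Fz^2/4E$ gives $\delta Q=2Fz+3F/2E$. This is the problem with the field, at energy $E-3F/4E$.

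The map preserves Wronskians, and hence the continuum normalization when there is no reflection from the barrier. For the ground state it gives $u_0[1+F(3-z^2)/2]$ after normalization, at energy $-1/2+3F/2$. The photon energy therefore shifts by $\delta\omega=-3F\omega/2E$.

Define $J_p=\langle E|z^p|0\rangle$, so that $J_0=0$. Applying $H_0+1/2$ to $z^pu_0$ gives $\omega J_p=pJ_{p-1}-\tfrac12p(p+1)J_{p-2}$. Hence $J_2=2J_1/\omega$ and $J_3=6(\omega^{-2}-\omega^{-1})J_1$. After one integration by parts, the perturbed matrix element is
\begin{equation}
J_1+\frac F2(3J_1-J_3)+\frac F{4E}(5J_2-J_3)
=J_1\Big[1+F\Big(\frac32+\frac3\omega-\frac3{\omega^2}+\frac{8\omega-3}{2E\omega^2}\Big)\Big].
\end{equation}
Comparing cross sections at the same photon energy, we find $\sigma_F=\sigma\,[1+b(\omega)F]$, with
\begin{equation}
b(\omega)=3+\frac6\omega-\frac6{\omega^2}+\frac1E\Big[\frac{8\omega-3}{\omega^2}-6+\frac{3\omega}2\frac{dh}{d\omega}\Big],\qquad
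h=-\frac4k\arctan k-\ln\big(1-e^{-2\pi/k}\big).
\end{equation}
The bracket vanishes at threshold, where $dh/d\omega=8/3$, so $b$ is finite there. At the five band edges, $b=5.0,\ 4.0,\ 3.5,\ 3.3$ and $3.2$. The correction is positive at each of them.

First order is not quantitative for settings III and IV. There, however, $\omega$ is well above both $1/2$ and $F$, so we can use the high-frequency limit. The matrix element is then dominated by the force of the wall and has magnitude $u_E'(0)u_0'(0)/2\omega^2$. Force balance in the ground state gives $u_0'(0)^2/2=\langle V'\rangle\simeq2\beta^2+F$. Thus $\sigma_F/\sigma\simeq\beta^2+F/2$, which is 1.6 and 2.2 for these settings. At small $F$ this ratio reproduces the sign and approximate size of the first-order result. Both calculations indicate that Eq.~\eqref{eq:sigma} underestimates the absorption.
\\

\paragraph{\textbf{Collection}.}
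A photon leaves the dish at an angle equal to the tangential DM velocity~\cite{Jaeckel}. Rays with angles below $v$ occupy the \'etendue $\pi v^2A_{\rm dish}$, while the port accepts $\pi A_p$. For a two-dimensional Gaussian velocity distribution with mean square $v_0^2$, the accepted fraction is $1-\exp(-A_p/v_0^2A_{\rm dish})=c_p$. We neglect losses in the optics that lead to the port.

In the cell, let the photons have number density $\rho_\gamma$, with random directions and polarizations. This is appropriate because the port carries at least 60 modes and a photon is reflected hundreds to tens of thousands of times. One third of the electric energy is in $E_z$, so the electrons absorb at the rate $\rho_\gamma N_e\sigma/3$. The flux onto any surface is $\rho_\gamma/4$, so photons leave through the port at the rate $\rho_\gamma A_p/4$.

At incidence angle $\theta$, a wall absorbs the fractions $4R_s\cos\theta/Z_0$ and $4R_s/(Z_0\cos\theta)$ of the two polarizations. The flux-weighted mean is
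\begin{equation}
\frac{4R_s}{Z_0}\int_0^1(1+\cos^2\theta)\,d\cos\theta=\frac{16R_s}{3Z_0}.
\end{equation}
A helium volume $V_{\rm He}$ with loss tangent $\tan\delta$ adds $4\omega V_{\rm He}\tan\delta$ to $A_{\rm loss}$. In the steady state,
\begin{equation}
c_pR_{\rm DM}=\frac{\rho_\gamma}{4}\Big(\frac43N_e\sigma+A_p+A_{\rm loss}\Big).
\end{equation}
The count rate is $t_e\rho_\gamma N_e\sigma/3$. Dividing it by $R_{\rm DM}$ gives Eq.~\eqref{eq:eta}.

\end{document}
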